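# The pressure gap for the geometric potential can fail at every nonzero parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns, Climenhaga, Fisher and Thompson asked whether, on every closed rank one manifold of nonpositive curvature, the singular set carries less than the full pressure of $q\varphi^u$ for all $q<1$. We show that the answer is no in every dimension $n\ge3$. Moreover, for every $\delta>0$ there is a closed rank one manifold on which both the pressure gap and uniqueness of equilibrium states fail for all $|q|\ge\delta$.

## 1. Introduction

Let $M$ be a closed connected $C^\infty$ manifold of nonpositive curvature. A unit vector is *singular* if its geodesic has a nonzero parallel normal Jacobi field, and *regular* otherwise. The manifold has *rank one* if it has a regular vector. Let $\varphi^u$ be the geometric potential. Write $P(q)$ for the topological pressure of $q\varphi^u$ for the geodesic flow, and $P_{\rm Sing}(q)$ for its pressure on the singular set. The *pressure gap* is the inequality $P_{\rm Sing}(q)<P(q)$.

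**Previous results.** Knieper [Kn] proved the gap and uniqueness of the equilibrium state at $q=0$. Burns, Climenhaga, Fisher and Thompson [BCFT] proved that the gap implies uniqueness. They established the gap in these cases:

- for all $q<1$ on surfaces;
- for $|q|<q_0(M)$ in every dimension;
- for $-q_0<q<1$ when the singular set has zero entropy;
- for all $q$ in a three-dimensional example.

In their introduction they write:

> It is an open question whether the inequality $P(\mathrm{Sing},q\varphi^u)<P(q\varphi^u)$ always holds for all $q\in(-\infty,1)$ when $\dim(M)>2$.

The gap is also the hypothesis of later work of Call–Thompson [CT] and Lima–Poletti [LP]. Chen–Kao–Park [CKP] give criteria for pressure gaps when the singular set comes from flat hypersurfaces. The failures of the gap known to me occur either at $q\ge1$ [BCFT, BBFS] or for other, specially chosen potentials [GS], [BCFT, §10.1].

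**New results.**

**Theorem.** Let $n\ge3$, $q_-<0$ and $\frac1{n+2}<q_+<1$. There is a closed rank one $n$-manifold of nonpositive curvature, with constants $h_0,\chi_0>0$, such that:

**(a)** For $q_+\le q<1$, $P(q)=P_{\rm Sing}(q)=(1-q)h_0$. There are exactly two ergodic equilibrium states, the Liouville measures of two totally geodesic surfaces.

**(b)** For $q\ge1$, $P(q)=P_{\rm Sing}(q)=0$, and the equilibrium state is not unique.

**(c)** If $n\ge4$, then for $q\le q_-$, $P(q)=P_{\rm Sing}(q)=|q|\chi_0$. There are exactly two ergodic equilibrium states, given by the two orientations of one closed geodesic inside a flat strip.

**(d)** Measures on closed geodesics that bound no flat strip are dense in the space of invariant probability measures, and ergodic measures are generic in that space.

Part (a) answers the question in every dimension $n\geq 3$. Taking $n$ large gives a stronger statement.

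**Corollary.** For every $\delta>0$ there is a closed rank one manifold on which the pressure gap and uniqueness both fail for all $|q|\ge\delta$. Hence $q=0$ is the only parameter at which either holds on all closed rank one manifolds.

We do not decide whether the gap can fail for $q<0$ in dimension three, or for $0<q\le1/(n+2)$ in dimension $n$.

**The idea.** Mella [Me] sorts the geodesics of flat strips according to whether other geodesics land on them and take off from them. A geodesic for which this happens is *weakly regular*. Mella shows that it can then be shadowed by closed geodesics that bound no flat strip.

Our argument also involves landings. To produce extra pressure at $q<0$, a regular geodesic must repeatedly land very near the most expanding geodesic of a family of flat strips. We deform the metric so that this geodesic moves much faster than the landing points do. For a suitable parameter, every accurate landing is then preceded by a long and costly excursion (Proposition 9). For $q>0$ the accounting is simpler, because each long visit to the singular set costs a polynomial factor in the Jacobian. By (d), the singular equilibrium states are still limits of periodic measures outside the flat strips.

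Two ideas are borrowed. Parameter exclusion with bound periods goes back to Benedicks–Carleson [BC]. Forcing convergence by a polynomial factor and a large separation is the mechanism of Dal'bo–Otal–Peigné [DOP] for cusps; see also [V].

## 2. Preliminaries

Geodesics have unit speed. Along a geodesic $\sigma$ put $\mathcal K=-\mathrm{Rm}(\cdot,\dot\sigma)\dot\sigma\ge0$, so that normal Jacobi fields satisfy $Z''=\mathcal KZ$. The shape operator $U\ge0$ of the unstable horospheres satisfies $U'+U^2=\mathcal K$, and $\|U\|^2\le\sup_\sigma\|\mathcal K\|$.

Put $\psi=\operatorname{tr}U$. For an invariant measure $\mu$, the number $\chi(\mu)=\int\psi\,d\mu=-\int\varphi^u d\mu$ is the sum of its positive Lyapunov exponents. Thus
$$P(q)=\sup_{\mu\text{ ergodic}}\big(h(\mu)-q\chi(\mu)\big),$$
and $h(\mu)\le\chi(\mu)$ by Ruelle's inequality. See [BCFT] for these facts.

We use Riccati comparison [EH]: decreasing $\mathcal K$ or the initial value decreases the solution in forward time. If $e$ is a parallel unit normal field, then $u=\langle Ue,e\rangle$ and $k=\langle\mathcal Ke,e\rangle$ satisfy $u'+u^2\le k$. Since $2\nu u\le\nu^2+u^2$, for every constant $\nu>0$ we get
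$$\int_{t_0}^{t_1}u\le\frac1{2\nu}\Big(u(t_0)+\int_{t_0}^{t_1}(\nu^2+k)\Big).\tag{1}$$

Let $w\ge0$ be convex on an interval $I$, and let $I'$ be obtained by deleting length $\delta$ from each end. Then
$$\int_{I'}w''\le\frac2\delta\sup_Iw,\qquad \sup_{I'}w\le\frac1{2\delta}\int_Iw.\tag{2}$$

**Warped products** [BO]. Let $Y=\mathbb H^k$, with $\mathbb H^1=\mathbb R$, and let $r$ be the distance from a point $o\in Y$. Let $N$ be a circle or a hyperbolic surface. If $f>0$ is convex on $Y$, the metric $g_Y+f^2g_N$ on $Y\times_fN$ has nonpositive curvature.

For a geodesic $\sigma=(p,\theta)$, the curve $\theta$ runs along a geodesic of $N$, and $f\sqrt{1-|\dot p|^2}$ is constant. For a function $\phi$ on $Y$,
$$(\phi\circ p)''=\operatorname{Hess}\phi(\dot p,\dot p)+(1-|\dot p|^2)\frac{\langle\nabla f,\nabla\phi\rangle}{f}.\tag{3}$$

Suppose $N$ is a circle. Let $v=(v_1,v_2)$ and $w=(w_1,w_2)$ be orthonormal, where $v_2,w_2$ are the components along the unit vertical vector. Put $\xi=v_2w_1-w_2v_1$. Then $|\xi|\le1$ and
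$$-K(v,w)=|v_1\wedge w_1|^2+\operatorname{Hess}f(\xi,\xi)/f.\tag{4}$$

## 3. The manifolds

**Lemma 1.** There are a closed hyperbolic surface $\Sigma$ and a circle $\mathbb S$ with the following property. For every $R>0$, some closed connected hyperbolic $n$-manifold $M$ contains four disjoint regions isometric to $\{r\le R+4\}\times_{\cosh r}N$. Two have $N=\Sigma$ and $Y=\mathbb H^{n-2}$. The other two have $N=\mathbb S$ and $Y=\mathbb H^{n-1}$.

*Proof.* Let $\Gamma_0<SO_0(n,1)$ be a torsion-free finite index subgroup of the uniform arithmetic lattice of $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ over $\mathbb Z[\sqrt2]$. The subgroup $G$ fixing the last $n-2$ basis vectors acts cocompactly on a plane $\mathbb H^2$. Put $\Sigma=\mathbb H^2/G$. Pick $\gamma\in G\setminus\{1\}$, and let $\mathbb S$ be its axis modulo $\langle\gamma\rangle$. Both have trivial normal holonomy.

The group $G$ has a nonempty domain of discontinuity. So there is a half-space $E_0$ disjoint from its nontrivial $G$-translates and from the closed $(R+4)$-neighbourhood of $\mathbb H^2$. Take half-spaces $E_1,\dots,E_4$ with disjoint closures in $\overline{\mathbb H^n}$. High powers of suitable loxodromic elements give $g_i\in\Gamma_0$ with $g_i(\mathbb H^n\setminus E_0)\subset E_i$.

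Let $G_i$ be the $g_i$-conjugate of $G$ for $i=1,2$, and of $\langle\gamma\rangle$ for $i=3,4$. Let $V_i\subset E_i$ be the closed $(R+4)$-neighbourhood of its plane or axis. Nontrivial elements of $G_i$ map $E_j$ into $E_i\setminus V_i$ for $j\ne i$. By Klein–Maskit combination, the $G_i$ generate a convex cocompact free product $G_*$, and the compact sets $V_i/G_i$ embed disjointly in $\mathbb H^n/G_*$.

Quasiconvex subgroups of uniform arithmetic hyperbolic lattices of simple type, such as $\Gamma_0$, are separable [HW, BHW]. By Scott's criterion [Sc], every compact subset of $\mathbb H^n/G_*$ therefore embeds in a finite cover of $\mathbb H^n/\Gamma_0$. ∎

We call the parts $\{r\le4\}$ of these regions *tubes*. Those with core $\Sigma$ are $\mathcal A_1,\mathcal A_2$, and those with core $\mathbb S$ are $\mathcal B,\mathcal C$. In each tube we replace $\cosh r$ by a smooth convex function $f$ equal to $\cosh r$ for $r\ge3$. If $n=3$, we leave $\mathcal B$ hyperbolic and do not count it as a tube. Put
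$$s=-q_-,\qquad\alpha=\min\{\tfrac54,(n+2)q_+\}>1,\qquad h_0=\frac{n+3}{1-q_+}.$$

**The tubes $\mathcal A_1,\mathcal A_2,\mathcal C$.** Take $f=Q(r)$, where $Q=1/h_0+r^4$ near $0$, $Q''>0$ for $r>0$, and $Q=\cosh r$ for $r\ge3$. Such convex interpolations exist because the tangent line to $\cosh$ at $3$ is negative on $[0,1]$. Fix $b\ge h_0+2$ so that the curvature of these tubes is at least $-(b/n)^2$.

**The tube $\mathcal B$.** Let $H\ni o$ be a hyperplane of $Y=\mathbb H^{n-1}$, let $y$ be the signed distance to $H$, and let $\zeta=\sinh y$. Then $\operatorname{Hess}\zeta=\zeta g_Y$. Put
$$D=H\cap\{r\le1\},\qquad D_0=H\cap\{r\le\tfrac12\}.$$

For $i=0,1$ choose a smooth function $F_i$ that equals $i$ on $[0,1]$, has $F_i''>0$ for $r>1$, and equals $\cosh r$ for $r\ge3$. Put $F_\epsilon=(1-\epsilon)F_0+\epsilon F_1$. Let $\beta(r)\in[0,1]$ be a cutoff equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. For a parameter $\lambda\in D_0$, write $z=d_Y(\cdot,\lambda)$ and define
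$$f_\lambda=F_\epsilon(r)+\beta(r)(a-\eta z^2)\zeta^2.$$

We now choose $a$, $\epsilon$ and the range of $\eta$. Put $\mathsf q=d\zeta^2+\zeta^2g_Y$, so that $\operatorname{Hess}(\zeta^2)=2\mathsf q$. On $2\le r\le4$ the Hessian of $F_\epsilon(r)$ is positive definite, uniformly in $\epsilon\in[0,1]$. So we can fix $a>0$, *independent of $\epsilon$*, such that $\operatorname{Hess}(F_\epsilon+a\beta\zeta^2)\ge c\,\mathsf q$ on $r\le4$ for some $c>0$. Next fix $\epsilon\in(0,1)$ so small that $\chi_0=\sqrt{2a/\epsilon}$ satisfies
$$s\chi_0\ge(1+s)b+20b(2+2ns)+2.\tag{5}$$

For smooth $\phi$, the product rule gives $\pm\operatorname{Hess}(\phi\zeta^2)\le C\|\phi\|_{C^2}\mathsf q$. Hence there is $\eta_0>0$ such that, for $0<\eta\le\eta_0$ and $r\le4$,
$$\operatorname{Hess}f_\lambda\ge c\,\mathsf q,\qquad a-\eta z^2\ge a/2.\tag{6}$$
Thus $f_\lambda$ is convex and symmetric about $H$. Its minimum $\epsilon$ is attained exactly on $D$. Call the resulting nonpositively curved metric $g_\lambda$.

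**Conventions.** We will choose $\eta$, then $R$, then $\lambda$. The constants $c,C>0$ never depend on $R$ or $\lambda$. They depend on $\eta$ only in Lemma 7 and Section 6.3. In particular $\|U\|\le C$, and all the metrics $g_\lambda$ are $C$-bi-Lipschitz to the hyperbolic metric.

A *passage* is a maximal time interval that a geodesic spends in a tube. A *flight* is a maximal interval outside all tubes. A geodesic segment may begin or end with a *truncated* passage or flight.

Since $o$ minimizes $f$, formula (3) shows that during passages
$$(\cosh r)''\ge|\dot p|^2+(1-|\dot p|^2)\sinh r\,\frac{\partial_rf}{f}\ge|\dot p|^2.\tag{7}$$
So lifted tubes are convex, and every untruncated flight has length at least $R$.

**Lemma 2.** The singular geodesics are exactly the following:

- the geodesics in the cores $\{o\}\times\Sigma$ of $\mathcal A_1,\mathcal A_2$, where $\psi=h_0$;
- the core of $\mathcal C$, where $\psi=0$;
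- the circles $\{x\}\times\mathbb S\subset\mathcal B$ with $x\in D$, where $\psi^2=\chi_0^2-2\eta z(x)^2/\epsilon$.

In particular $M$ has rank one.

*Proof.* A geodesic that is not contained in a tube meets a region of curvature $-1$, so it is regular. Along a geodesic contained in a tube, $\cosh r$ is convex and bounded, hence constant. By (7) and the convexity of $f$, the point $p$ is then constant and minimizes $f$.

Along these geodesics $\mathcal K$ is parallel, so $U=\sqrt{\mathcal K}$. On horizontal vectors $\mathcal K=\operatorname{Hess}f/f$, which has a nonzero kernel in each case. The surface cores have curvature $-h_0^2$. The stated values follow. ∎

## 4. An entropy bound

For a passage, let $T$ denote its duration. In $\mathcal A_i$, let $\ell\le h_0T$ be the hyperbolic length of its projection to $\Sigma$. In the other tubes put $\ell=0$. Define the *weight* of a geodesic segment by
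$$W(\sigma)=(n+1)\cdot(\text{total flight time})+\sum_{\text{passages}}\big(\ell+\alpha\log(1+T)\big),$$
truncated pieces included. It is monotone under inclusion and subadditive under concatenation.

**Lemma 3.** Let $R$ be large. In the universal cover, consider all segments of weight at most $w$ that start in a given hyperbolic unit ball and are geodesic for some $g_\lambda$. Their endpoints can be covered by $Ce^w$ hyperbolic unit balls.

*Proof.* Fix a maximal $1$-separated net in $\mathbb H^n$. Give a flight of length $\tau$ the cost $n\tau+C_0$, and a passage the cost $\ell+\alpha\log(1+T)+C_0$. For net points $x,x'$, let $c(x,x')$ be the infimum of the costs of single pieces, possibly truncated, that start within distance $1$ of $x$ and end within distance $1$ of $x'$.

We claim that $\sum_{x'}e^{-c(x,x')}\le\frac12$ if $C_0$ is large. Flights contribute at most $Ce^{-C_0}\sum_je^{(n-1)j-nj}$.

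For passages, at most one lifted tube is near $x$. Consider the net points near that tube whose projections to its core are at distance in $[j,j+1)$ from the projection of $x$. There are at most $Ce^j$ of them for $\mathcal A_i$, and at most $C$ for the other tubes. A passage reaching one of them has $1+T\ge c(1+j)$, and in $\mathcal A_i$ it also has $\ell\ge j-2$. So passages contribute at most $Ce^{-C_0}\sum_j(1+j)^{-\alpha}$. This proves the claim.

Consequently the sum of $e^{-\text{cost}}$ over all nontrivial finite chains starting at $x$ is at most $1$. A segment with $N$ untruncated flights has at most $2N+3$ pieces and flight time at least $NR$. If $R\ge2C_0$, its total cost is at most $W+3C_0$. The lemma follows. ∎

**Lemma 4.** Let $\mathcal T$ be a union of some of the tubes, and let $q,P\in\mathbb R$. Suppose that every geodesic segment $\sigma$ beginning and ending at exits from $\mathcal T$ satisfies
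$$W(\sigma)-q\int_\sigma\psi\le Pt-t'+C\log(2+t),$$
where $t$ is its length and $t'$ is its time outside $\mathcal T$. Then $h(\mu)-q\chi(\mu)<P$ for every ergodic $\mu$ whose typical geodesics meet both $\mathcal T$ and its complement.

*Proof.* By Birkhoff's theorem, a typical geodesic spends a fraction $\vartheta>0$ of its time outside $\mathcal T$, and its exit times satisfy $t_i\to\infty$ and $t_{i+1}/t_i\to1$. Therefore
$$\limsup_{t\to\infty}\frac{W(\sigma|_{[0,t]})}{t}\le w:=P+q\chi(\mu)-\vartheta.$$

Fix $\delta>0$. For large $t$, the vectors with $W(\sigma|_{[0,t]})\le(w+\delta)t$ have measure greater than $1/2$. Lift them to a compact fundamental domain. By Lemma 3, the endpoints lie in $O(e^{(w+\delta)t})$ unit balls. The distance between two geodesics is convex, so these vectors are covered by $O(e^{(w+\delta)t})$ Bowen balls of any fixed radius. Katok's entropy formula [Ka] gives $h(\mu)\le w+\delta$. ∎

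## 5. Positive parameters

**Lemma 5.** Every finite untruncated passage $[0,T]$ through $\mathcal A_i$ satisfies
$$\int_0^T\psi\ge\ell+(n+2)\log(1+T)-C.$$

*Proof.* The preceding flight gives $U(0)\ge\frac12I$. The lifted passage lies in a totally geodesic hypersurface $Y\times_f\mathbb R\subset Y\times_f\mathbb H^2$. So $\mathcal K$ splits into a scalar block normal to this hypersurface and a tangential block of size $n-2$.

Let $j$ and $J$ solve the Jacobi equation in these blocks, with initial value the identity and initial derivative half the identity. By Riccati comparison,
$$\exp\int_0^T\psi\ge j(T)\det J(T).$$

*The normal block.* Let $\theta$ increase from $0$ to $\ell$. A parabolic Killing field of $\mathbb H^2$ gives the solution $j_1=f(p)e^\theta/\cosh4$. It has $j_1(0)=1$, $j_1'(0)\le2$ and $j_1(T)=e^\ell$. Hence $4j\ge j_1$, and $j(T)\ge e^\ell/4$.

*The tangential block.* Since $\det J\ge1$, it remains to prove $\det J(T)\ge cT^{n+2}$ for large $T$.

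Put $\phi=\cosh r-1$. From (7) and $Q'\ge cr^3$ we get $\phi''\ge c(|\dot p|^2+\phi^2)$. The function $\Psi=\frac6c\big(t^{-2}+(T-t)^{-2}\big)$ satisfies $\Psi''\le c\Psi^2$ and blows up at both ends. So $\phi\le\Psi$ by the maximum principle, and $\phi\le CT^{-2}$ on $[0.1T,0.9T]$.

Let $Z$ be the component of the Killing field $\partial_\theta$ perpendicular to $\dot\sigma$. It is a Jacobi field in the tangential block, and
$$|Z|^2=f^2|\dot p|^2=f^2-c_\sigma^2,$$
where $c_\sigma=f\sqrt{1-|\dot p|^2}$ is constant. For large $T$ we have $c_\sigma\le f(p(T/2))\le\cosh3$. Thus $|Z(0)|,|Z(T)|\ge c$.

Apply (2) three times, using $(|Z|^2)''\ge2|Z'|^2$:
$$\int_{0.2T}^{0.8T}|Z|^2\le CT^{-3},\qquad\sup_{[0.3T,0.7T]}|Z|^2\le CT^{-4},\qquad\int_{0.4T}^{0.6T}|Z'|^2\le CT^{-5}.$$
So there are $t_1\in[0.4T,0.45T]$ and $t_2\in[0.55T,0.6T]$ with $|Z(t_i)|+T|Z'(t_i)|\le CT^{-2}$.

Let $E_i$ be the tangential Jacobi tensor with $E_i(t_i)=I$ and $E_i'(t_i)=0$. By convexity, all its singular values are at least $1$. Moreover,
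$$Z(t)=E_i(t)\Big(Z(t_i)+\Big[\int_{t_i}^t(E_i^*E_i)^{-1}\Big]Z'(t_i)\Big).$$
Evaluating at the endpoints gives
$$\det E_1(0)\ge\|E_1(0)\|\ge cT^2,\qquad\det E_2(T)\ge\|E_2(T)\|\ge cT^2.$$

The Wronskian $E_1^*J'-E_1'^*J$ is constant, and $E_1'E_1^{-1}$ is symmetric and nonpositive at time $0$. Hence
$$\det J'(t_1)=\det E_1(0)\,\det\big(\tfrac12I-E_1'(0)E_1(0)^{-1}\big)\ge cT^2.$$
Comparison with zero curvature on $[t_1,t_2]$ gives
$$\det J(t_2)\ge\det\big(J(t_1)+(t_2-t_1)J'(t_1)\big)\ge(t_2-t_1)^{n-2}\det J'(t_1)\ge cT^n.$$
Finally, comparison with zero initial value at $t_2$ gives $\det J(T)\ge\det J(t_2)\det E_2(T)\ge cT^{n+2}$. ∎

**Proof of (a) and (b).** This argument works for every $\lambda$. Put $P=(1-q_+)h_0=n+3$, and consider the contributions to $W-q_+\int\psi$.

- A flight of length $\tau$ contributes at most $(n+1)\tau=P\tau-2\tau$.
- A passage through $\mathcal A_i$ contributes at most $(1-q_+)\ell+C\le PT+C$, by Lemma 5 and $\alpha\le(n+2)q_+$.
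- Any other passage contributes at most $\alpha\log(1+T)\le PT$.

For $R\ge C$, Lemma 4 therefore applies with $\mathcal T$ the union of all tubes. So $h-q_+\chi<P$ for ergodic measures whose geodesics enter and leave the tubes. Measures whose geodesics avoid the tubes have $h\le\chi=n-1<P$. Ergodic measures trapped in $\mathcal B$ or $\mathcal C$ have zero entropy.

On each surface core $\chi=h_0$ and $h\le h_0$, with equality only for its Liouville measure. This proves (a) at $q_+$.

For $q_+<q<1$, the quantity $h-q\chi$ is a strict convex combination of $h-q_+\chi$ and $h-\chi\le0$. The two Liouville measures maximize both, so (a) follows.

For $q\ge1$ we always have $h-q\chi\le0$. Equality holds for both orientations of the core of $\mathcal C$. This proves (b). ∎

## 6. Negative parameters

In this section $n\ge4$.

### 6.1. Passages near the flat strips

For a passage, possibly truncated, let $m(t)$ be the distance from $t$ to the nearer end of its time interval.

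**Lemma 6.** On every finite passage through $\mathcal B$, possibly truncated, $z^2$ is convex and
$$|\zeta|+|\dot\zeta|\le Ce^{-cm},\qquad\int(1+m)|\dot p|^2\le C.$$
Also $\|\operatorname{Hess}_{g_\lambda}\zeta\|\le C|\zeta|$ on $\mathcal B$.

*Proof.* Since $\lambda$ minimizes $f_\lambda$, formula (3) shows that $z^2$ is convex.

By symmetry and (6), $c\le\partial_yf_\lambda/y\le C$. So (3) gives $\zeta''=G(t)\zeta$ with $c\le G\le C$ along every geodesic in $\mathcal B$. This yields the Hessian bound. The maximum principle gives the decay of $\zeta$, and interpolation between $\zeta$ and $\zeta''$ gives that of $\dot\zeta$.

For the integral, multiply (7) by $1+m$ and integrate by parts. Only values of $\cosh r$ and its derivative remain, and these are bounded. ∎

**Lemma 7.** With constants depending on $\eta$, every finite passage through $\mathcal B$ satisfies
$$\int\psi\le\chi_0T-c\int z^2+2n\log(1+T)+C.$$

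*Proof.* Put $\eta_1=2\eta/\epsilon$ and
$$\omega=\big\|\operatorname{Hess}f_\lambda/f_\lambda-(\chi_0^2-\eta_1z^2)\,d\zeta^2\big\|.$$
This function is continuous, and $\omega\le C|\zeta|$ on $\{r\le1\}$.

Fix $\delta>0$. There is $t_\delta$ such that $\omega(p(t))\le\delta^2$ whenever $m(t)\ge t_\delta$. Otherwise a limit would give a geodesic trapped in $\mathcal B$, for some $g_\lambda$, through a point with $p\notin D$. This is impossible by the proof of Lemma 2.

Let $O=\{t:r>1\}$. By (7), $O$ consists of at most two intervals, and its complement $I$ is an interval or empty. Since $z\ge\frac12$ on $O$, we have $|O|\le4\int z^2$.

Choose a parallel orthonormal frame $e_0,\dots,e_{n-2}$ of $\dot\sigma^\perp$ such that $d\zeta(e_i)=0$ at the midpoint for $i\ge1$. Integrating the Hessian bound of Lemma 6 from the midpoint gives $|d\zeta(e_i)|\le Ce^{-cm}$ for $i\ge1$.

Apply (4) to the pair $\dot\sigma,e_i$. We have $d\zeta(\xi)^2\le1+\zeta^2$ for $i=0$, and $|d\zeta(\xi)|\le|d\zeta(e_i)|+|\dot\zeta|$ for $i\ge1$. So $k_i=\langle\mathcal Ke_i,e_i\rangle$ satisfy
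$$k_0\le\chi_0^2-\eta_1z^2+\delta^2\mathbf 1_O+\mathcal E,\qquad k_i\le\delta^2\mathbf 1_O+\mathcal E\quad(i\ge1),$$
where $\mathcal E=|\dot p|^2+C_\delta e^{-cm}$. By Lemma 6, $\int(1+m)\mathcal E\le C_\delta$.

Let $u_i=\langle Ue_i,e_i\rangle$. Inequality (1), with $\nu=\chi_0$ and $\nu=\delta$ respectively, gives
$$\int u_0\le\chi_0T-\frac{\eta_1}{2\chi_0}\int z^2+\frac{\delta^2|O|}{2\chi_0}+C_\delta,\qquad\int_Ou_i\le\delta|O|+C_\delta\quad(i\ge1).$$

On $I$ put $w(t)=1+\operatorname{dist}(t,\partial I)\le1+m(t)$. For $i\ge1$,
$$2u_i\le wu_i^2+1/w\le w\mathcal E-wu_i'+1/w.$$
Integration by parts gives $-\int_Iwu_i'\le C+\int_Iu_i$. Hence $\int_Iu_i\le2\log(1+T)+C_\delta$.

Sum over $i$, and choose $\delta$ so small that the terms in $|O|$ are absorbed by half of the negative term. ∎

### 6.2. Choosing the parameter

For a segment $\sigma$, let $\operatorname{out}(\sigma)$ be its time outside $\mathcal B$. Let $S(\sigma)$ be the sum of $\log(1+T)$ over its passages through $\mathcal B$, truncated ones included. By the choice of $b$,
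$$W(\sigma)\le b\operatorname{out}(\sigma)+\tfrac54S(\sigma).\tag{8}$$

Call an untruncated passage $[0,T]$ through $\mathcal B$ *resonant* if
$$\int_0^Tz^2\le(1+T)^{1/4}.$$
Long resonant passages are those that land accurately on the geodesic $\{\lambda\}\times\mathbb S$. The *bound period* of a resonant passage is the shortest interval $[-\rho,0]$, if one exists, such that
$$S(\sigma|_{[-\rho,0]})=\tfrac14\log(1+T).$$
Its *level* is the integer part of this number.

The next lemma expresses that landing points move more slowly than $\lambda$. Fix a lift $\{r\le4\}\times\mathbb R$ of $\mathcal B$. Lift each resonant passage to it so that $\theta(0)$ lies in a fixed fundamental interval of $\mathbb S$.

**Lemma 8.** Let $\eta$ be small enough, and let $R$ and $j$ be large. Let $\sigma$ and $\bar\sigma$ be geodesics for $g_\lambda$ and $g_{\bar\lambda}$. Suppose that they have resonant passages, lifted as above, with the same sign of $\dot\theta$ and with bound periods $[-\rho,0]$ and $[-\bar\rho,0]$ of level $j$. If $\sigma(-\rho)$ and $\bar\sigma(-\bar\rho)$ lie in the same hyperbolic unit ball, then
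$$\Delta:=d_Y(\lambda,\bar\lambda)\le Ce^{-j}.$$

*Proof.* All constants in this proof are independent of $\eta\le\eta_0$. Both passages last at least $L=e^{4j}-1$. We may assume that $\theta$ increases.

*Step 1: bounded distance.* Since $f_\lambda\ge\epsilon$, we have $\epsilon(\theta(t)-\theta(0))\le t$. Comparing $\sigma$ with a path that runs along the core gives $t\le\epsilon(\theta(t)-\theta(0))+8$. The same holds for $\bar\sigma$. So $d(\sigma(t),\bar\sigma(t))\le C$ on $[0,L]$.

Let $u(t)$ be the $g_{\bar\lambda}$-distance from $\sigma(t)$ to the complete geodesic $\bar\sigma$. Both curves are uniform hyperbolic quasigeodesics. By the Morse lemma, $u\le C$ on $[-\rho,L]$.

*Step 2: a differential inequality.* Let $v=\sinh u$, and let $\kappa$ equal $\frac14$ on flights and $0$ on passages. We claim that on $[-\rho,L]$, in the sense of distributions,
$$v''\ge\kappa v-e,\tag{9}$$
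where $e=C\eta\Delta\exp(-cm)$ on passages through $\mathcal B$, and $e=0$ elsewhere.

The distance to $\bar\sigma$ is $g_{\bar\lambda}$-convex. The unit ball around a point of a flight has curvature $-1$. At such a point, Riccati comparison shows that the Hessian of the distance, perpendicular to its gradient, is at least $\tanh\min(u,1)$. Hence $v''\ge(\tanh1)v\geq v/4$ on flights.

Outside $\mathcal B$, the curve $\sigma$ is a $g_{\bar\lambda}$-geodesic. Inside $\mathcal B$, the function $f_\lambda-f_{\bar\lambda}$ and its gradient are bounded by $C\eta\Delta|\zeta|$. The same bound therefore holds for the $g_{\bar\lambda}$-acceleration of $\sigma$. Lemma 6 now gives (9) where $v>0$. The zeros of $v$ are minima, so the inequality extends across them.

*Step 3: removing the error.* On each passage, $\int(1+m)e\le E$, where $E=C\eta\Delta$. Define a continuous function $\Phi$ that equals $4E$ at all endpoints of pieces, with $\Phi''=-e$ on passages and $\Phi''=\Phi/4$ on flights. All flights in $[-\rho,L]$ are untruncated, because $\rho$ is minimal.

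On passages, $4E\le\Phi\le5E$ and $|\Phi'|\le E$. On a flight of length $\tau$, we have $0\le\Phi\le4E$, and the end slopes have absolute value $2E\tanh(\tau/4)\ge E$. So all corners of $\Phi$ are concave, and $\Phi''\le\kappa\Phi-e$. It follows that
$$(v-\Phi)''\ge\kappa(v-\Phi).$$

*Step 4: contraction.* Let $h_1,h_2$ be the positive solutions of $h''=\kappa h$ with
$$h_1(-\rho)=1,\quad h_1'(L)=0,\qquad h_2'(-\rho)=0,\quad h_2(L)=1.$$
By the maximum principle, $v-\Phi\le C(h_1+h_2)$.

The function $h_1$ is constant on $[0,L]$. Read it backwards from time $0$. Each flight multiplies it by at least $4$, and leaves its backward logarithmic derivative at least $\frac14$. The next passage, of duration $T_i$, multiplies it by at least $1+T_i/4$. Therefore $h_1\le\prod_i(1+T_i)^{-1}\le e^{-j}$ on $[0,L]$.

The function $h_2$ is affine on $[0,L]$, and $h_2'(0)\ge h_2(0)/4$ because a flight ends at time $0$. So $h_2(t)\le(4+t)/L$ there. At $t_*=e^{3j}$ we obtain
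$$u(t_*)\le Ce^{-j}+C\eta\Delta.$$

*Step 5: comparing the landings.* Let $\bar\sigma(\bar t)$ be the point nearest to $\sigma(t_*)$. By Step 1, $|\bar t-t_*|\le C$. So both times lie at least $e^{3j}/2$ from the ends of their passages.

Resonance gives $\int z^2\le e^{j+1}$ for each passage. By convexity of $z^2$ and (2),
$$d_Y(p(t_*),\lambda)\le Ce^{-j},\qquad d_Y(\bar p(\bar t),\bar\lambda)\le Ce^{-j}.$$
Projection from the lifted tube to $Y$ is $1$-Lipschitz. Hence $\Delta\le Ce^{-j}+C\eta\Delta$. Fix $\eta$ so that $C\eta\le\frac12$. ∎

**Proposition 9.** For large $R$ there is $\lambda\in D_0$ such that every bound period of every $g_\lambda$-geodesic satisfies
$$S\le4b\operatorname{out}.$$

*Proof.* A bound period violating this inequality has $S>0$, so it contains an untruncated flight. Its level therefore satisfies $j\ge4bR-1$. By (8), its weight is at most $\frac32S\le\frac32(j+1)$.

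Apply Lemma 3 to the reversed bound periods, which start in a set of bounded diameter. For all parameters together, the points $\sigma(-\rho)$ of the violating bound periods of level $j$ are covered by $Ce^{3j/2}$ unit balls.

By Lemma 8, each ball and each sign of $\dot\theta$ account for a set of parameters of diameter at most $Ce^{-j}$. The disc $D_0$ has dimension $n-2\ge2$. So the excluded parameters have outer measure at most
$$C\sum_{j\ge4bR-1}e^{3j/2}e^{-2j}.$$
For large $R$ this is less than the volume of $D_0$. ∎

### 6.3. Proof of (c)

Take $\lambda$ from Proposition 9. Let $\sigma$ be a segment of length $t$ that begins and ends at exits from $\mathcal B$, and put $t'=\operatorname{out}(\sigma)$. We first show that
$$\sum_{\text{resonant passages}}\log(1+T)\le20b\,t'+\tfrac54\log(1+t).\tag{10}$$

Take the last resonant passage, and suppose that its bound period lies within $\sigma$. Group this passage with all passages through $\mathcal B$ wholly contained in its bound period. The sum of $\log(1+T)$ over the group is at most $5S\le20b\operatorname{out}$, where $S$ and $\operatorname{out}$ refer to the bound period.

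Repeat with the last resonant passage not yet grouped. It begins before the previous bound period begins, so the bound periods used do not overlap. The process ends when no resonant passage remains, or when we reach one, of duration $T$, that has no bound period within $\sigma$. In the second case, that passage and all earlier ones contribute at most $\frac54\log(1+T)$. This proves (10).

Now consider the contributions to $W+s\int\psi$.

- A maximal interval of length $\tau$ outside $\mathcal B$ contributes at most $(1+s)b\tau+C$. This uses (8), and (1) with $\nu=b/n$.
- By Lemma 7, a passage through $\mathcal B$ contributes at most
$$s\chi_0T+(2+2ns)\log(1+T)-sc\int z^2+C.$$
If the passage is not resonant, this is at most $s\chi_0T+C$.

Each passage through $\mathcal B$ is preceded by time at least $R$ outside $\mathcal B$. For large $R$, the additive constants therefore sum to at most $t'$. By (10) and (5),
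$$\begin{aligned}W+s\int\psi&\le s\chi_0(t-t')+\big[(1+s)b+20b(2+2ns)+1\big]t'+C\log(2+t)\\&\le s\chi_0t-t'+C\log(2+t).\end{aligned}$$

Lemma 4 gives $h+s\chi<s\chi_0$ for ergodic measures whose geodesics enter and leave $\mathcal B$. Measures whose geodesics avoid $\mathcal B$ have $h\le\chi\le b$, so they satisfy the same strict inequality by (5). By Lemma 2, ergodic measures trapped in $\mathcal B$ have $h=0$ and $\chi\le\chi_0$. Equality holds exactly for the two orientations of $\{\lambda\}\times\mathbb S$. This proves (c) at $q_-$.

In particular $\chi(\mu)\le\chi_0$ for every $\mu$. For $s'>s$, writing $h+s'\chi=(h+s\chi)+(s'-s)\chi$ gives (c) at $q=-s'$. ∎

## 7. Proof of (d)

Let $\Omega_{NF}$ be the set of vectors whose geodesics bound no flat strip. A vector $v$ is *weakly regular* [Me] if, for every $\delta>0$, the $\delta$-local stable set of some forward iterate of $v$ and the $\delta$-local unstable set of some backward iterate both meet $\Omega_{NF}$.

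For closed $M$, Mella's Proposition B states the following. Suppose that $\Omega_{NF}$ is open and contains three periodic orbits. Then, among invariant probability measures carried by weakly regular vectors, periodic measures in $\Omega_{NF}$ are dense and ergodic measures are generic.

All geodesics running along a flat strip are singular, and the cores of $\mathcal A_1,\mathcal A_2,\mathcal C$ contain no flat strips. By Lemma 2, the complement of $\Omega_{NF}$ is therefore the compact set $\Lambda$ of vectors tangent to the circles $\{x\}\times\mathbb S$ with $x\in D$. It is empty if $n=3$. The surface cores provide infinitely many periodic orbits in $\Omega_{NF}$.

Each $v\in\Lambda$ is periodic and has a positive and a negative Lyapunov exponent, by Lemma 2 and (6). Its strong stable and unstable manifolds are thus nontrivial. Their points other than $v$ are not periodic, so they lie in $\Omega_{NF}$. Hence every vector is weakly regular, and Mella's proposition gives (d). ∎
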